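# A short proof of the central limit theorem for smooth linear statistics of sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bai–Wang–Zhou central limit theorem for linear spectral statistics of sample covariance matrices, including the limiting mean. The proof uses one exact identity twice. The first use bounds the deterministically centred trace of the resolvent by $C|\Im z|^{-2}$ in $L^2$, arbitrarily close to the real axis. The second gives Gaussianity, the mean and the covariance together. Four moments suffice instead of eight, $C^{2,\delta}$ test functions suffice instead of $C^4$, and the limiting ratio $y=1$ is allowed. We also correct a sign in the published formula for the mean.

## 1. Introduction

Let $X=(x_{ij})$ be a $p\times n$ matrix whose entries are independent with a fixed common law satisfying

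$$
\mathbb E x_{11}=0,\qquad \mathbb E|x_{11}|^2=1,\qquad \mathbb E|x_{11}|^4<\infty .
$$

Assume that either $x_{11}$ is real or $\mathbb E x_{11}^2=0$, and put

$$
\kappa_1=|\mathbb E x_{11}^2|^2\in\{0,1\},\qquad \kappa_2=\mathbb E|x_{11}|^4-\kappa_1-2 .
$$

Suppose $y_n=p/n\to y\in(0,\infty)$. Let $F_y$ be the Marchenko–Pastur law. It has density $\sqrt{(\lambda-a)(b-\lambda)}/(2\pi y\lambda)$ on $[a,b]=[(1-\sqrt y)^2,(1+\sqrt y)^2]$, and an atom $1-1/y$ at zero if $y>1$. Define

$$
B=\frac1nXX^*,\qquad G_n(f)=\operatorname{tr}f(B)-p\int f\,dF_{y_n},
$$

and

$$
\lambda(\theta)=1+y+2\sqrt y\cos\theta,\qquad 
\hat f_\ell=\frac1\pi\int_0^\pi f(\lambda(\theta))\cos\ell\theta\,d\theta .
$$

Let $\mathcal U$ be an open interval containing $[a,b]$. For $0<\delta\le1$, let $C^{2,\delta}(\mathcal U)$ be the space of functions $\mathcal U\to\mathbb C$ with a locally $\delta$-Hölder second derivative. They may be extended outside $\mathcal U$ in any measurable way.

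**Theorem 1.** *The process $(G_n(f))_{f\in C^{2,\delta}(\mathcal U)}$ converges in finite-dimensional distributions to a Gaussian process with mean and bilinear covariance*

$$
\mu(f)=\kappa_1\sum_{\ell\ge1}\hat f_{2\ell}+\kappa_2\hat f_2,
\qquad
c(f,g)=(1+\kappa_1)\sum_{\ell\ge1}\ell\hat f_\ell\hat g_\ell+\kappa_2\hat f_1\hat g_1 .
\tag{1}
$$

Theorem 1.1 of Bai, Wang and Zhou [2] is the case $\mathbb E|x_{11}|^8<\infty$, $y\ne1$, $f\in C^4(\mathcal U)$. Section 7 converts (1) into their integral formulas. The $\kappa_2$ term of their mean is printed with the wrong sign, as an elementary example in that section shows.

### Previous results

Bai and Silverstein [1] proved the theorem for analytic $f$ and $\kappa_2=0$, and Pan and Zhou [13] allowed $\kappa_2\neq0$. The proof in [2] reaches $C^4$ through Bernstein polynomials and a martingale argument on contours approaching the real axis. It also needs convergence rates for the empirical spectral distribution and bounds on the extreme eigenvalues.

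For the statistic centred at its expectation, Lytova and Pastur [11] used characteristic functions. Shcherbina [14] gave the simplest proof I know, for real entries with $4+\epsilon$ moments and $f\in H^s$, $s>3/2$. Her class of test functions is larger than ours. However, that centring omits the mean, which is part of the theorem of [2].

The mean has been more costly. Najim and Yao [12] allow four moments and a general population covariance. They need $C^3$ for the fluctuations but $C^{18}$ for the mean. For deformed Wigner matrices, Dallaporta and Février [6] extend Shcherbina's method to the mean when $s>13/2$. Li, Schnelli and Xu [10] treat $C^2$ functions and mesoscopic scales, using local laws and stronger moment assumptions.

### What is new

The main new step is a short proof, under four moments, that

$$
\left|\mathbb E\operatorname{tr}(B-z)^{-1}-p\int\frac{dF_{y_n}(\lambda)}{\lambda-z}\right|\le \frac{C}{|\Im z|^{2}}
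$$

for all $n$ and all nonreal $z$ in a bounded set. The bias satisfies a linear equation. One quantity $\rho$ bounds the coefficient of that equation from below and is a factor in the bound on every error term, so it cancels.

After this estimate, we only need qualitative limits at fixed $z$, followed by dominated convergence. There is no truncation of the matrix, approximation of the test function, moving contour, martingale CLT, Gaussian comparison or local law. No earlier limit theorem for random matrices is used. Even the confinement of the eigenvalues to $\mathcal U$ is a consequence of the proof.

Several ingredients are borrowed, and are proved below in the form needed:

- The variance bound and the removal of one vector from the characteristic function follow [14].
- Helffer–Sjöstrand representations are used for such statistics in [9, 12].
- Comparing errors and stability factors through imaginary parts is familiar from local laws; see, for example, [5].
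- The cutoff argument in Section 6 follows Haagerup and Thorbjørnsen [7].
- The Chebyshev form of the covariance is classical; see [8].

## 2. Tools

We write $\operatorname{Var}Z=\mathbb E|Z-\mathbb EZ|^2$ and use two textbook facts.

**Efron–Stein inequality** [4, Theorem 3.1]. Let $Z$ and $Z_1,\dots,Z_N$ be square-integrable functions of $N$ independent random elements, where $Z_j$ does not depend on the $j$th. Then $\operatorname{Var}Z\le\sum_j\mathbb E|Z-Z_j|^2$.

**Cauchy–Pompeiu formula.** If $F\in C_c^1(\mathbb C)$, $z=u+iv$ and $d^2z=du\,dv$, then

$$
F(\lambda)=\frac1{2\pi}\int_{\mathbb C}\frac{(\partial_u+i\partial_v)F(z)}{\lambda-z}\,d^2z .
$$

We also need standard properties of quadratic forms. Let $x_j$ be the $j$th column of $X$, and put $Q(A)=x_1^*Ax_1-\operatorname{tr}A$.

**Lemma 2.** *For deterministic $p\times p$ matrices, $\mathbb E|Q(A)|^2\le C\|A\|_{\rm HS}^2$ and*

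$$
\mathbb E[Q(A)Q(H)]=\operatorname{tr}AH+\kappa_1\operatorname{tr}AH^{T}+\kappa_2\sum_iA_{ii}H_{ii}.
\tag{2}
$$

*The family $\{|Q(A)|^2/p:\ p\ge1,\ \|A\|\le1\}$ is uniformly integrable.*

*Proof.* Write $Q(A)=\sum_{i,k}A_{ik}\xi_{ik}$, where $\xi_{ik}=\bar x_{i1}x_{k1}-\mathbb E\bar x_{i1}x_{k1}$. Terms with different index sets $\{i,k\}$ are uncorrelated. Expanding gives the bound and (2).

For the last claim, let $u_i$ be $x_{i1}\mathbf 1_{\{|x_{i1}|\le L\}}$ minus its mean, and set $Z=p^{-1/2}(u^*Au-\mathbb Eu^*Au)$. The same orthogonality gives

$$
\|p^{-1/2}Q(A)-Z\|_{L^2}\le C\|x_{11}-u_1\|_{L^4},
$$

which tends to zero as $L\to\infty$. It therefore suffices to show $\mathbb E|Z|^4\le C_L$.

Obtain $Z_i$ from $Z$ by setting $u_i=0$ in $u^*Au$. Then

$$
|Z-Z_i|\le C_Lp^{-1/2}\big(1+|(Au)_i|+|(A^*u)_i|\big),
$$

so $\sum_i|Z-Z_i|^2\le C_L$. Efron–Stein applied to $|Z|^2$ gives $\operatorname{Var}|Z|^2\le C_L(1+\mathbb E|Z|^2)$. Since $\mathbb E|Z|^2\le C$, the claim follows. ∎

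This is the only place where the law needs to be fixed. Laws depending on $n$ work equally well if $\kappa_1,\kappa_2$ are fixed and $|x_{11}|^4$ is uniformly integrable.

## 3. An identity and a uniform bound

Throughout, $z\notin\mathbb R$, $\eta=|\Im z|$, and primes on functions of $z$ denote complex derivatives. Put

$$
m_n(z)=y_n\int\frac{dF_{y_n}(\lambda)}{\lambda-z},\qquad \alpha_n=z(1+m_n).
$$

The usual quadratic equation for the Marchenko–Pastur Stieltjes transform reads

$$
y_n+zm_n=\frac{m_n}{1+m_n}.
\tag{3}
$$

Thus $\alpha_n$ and $1/(1+m_n)$ have sum $z+1-y_n$ and product $z$. In particular, $\alpha_n$ is bounded on bounded sets, uniformly in $n$.

Let $r_j=x_j/\sqrt n$, and define

$$
R=(B-z)^{-1},\qquad R_j=(B-r_jr_j^*-z)^{-1},\qquad q_j=r_j^*R_jr_j,
$$

$$
M=\operatorname{tr}R-nm_n,\qquad M_1=\operatorname{tr}R_1-nm_n .
$$

Let $\mathbb E_1$ denote expectation over the first column only. Set

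$$
q=q_1,\qquad h=\mathbb E_1q=\frac1n\operatorname{tr}R_1,\qquad 
\gamma=\frac1{1+h},\qquad \varepsilon=\gamma(q-h).
$$

Then $\mathbb E_1\varepsilon=0$.

Each $g\in\{m_n,h,q_j\}$ has the form $\int(\lambda-z)^{-1}\nu(d\lambda)$ for a finite positive measure $\nu$ on $[0,\infty)$. For $\Im z>0$, this implies $\Im(zg)\ge0$ and $|g'|\le\Im g/\eta$. Hence, in either half-plane,

$$
|z(1+g)|\ge\eta,\qquad \left|\frac{g'}{1+g}\right|\le\frac1\eta .
\tag{4}
$$

The rank-one formula $R=R_j-R_jr_jr_j^*R_j/(1+q_j)$ gives

$$
r_j^*Rr_j=\frac{q_j}{1+q_j},\qquad M_1-M=\frac{q'}{1+q}.
$$

In particular, $|M_1-M|\le1/\eta$. We isolate the dependence of $M$ on the first column by defining

$$
\Delta=\frac{q'}{1+q}-\frac{h'}{1+h}
=\gamma(q'-h')-\varepsilon\frac{q'}{1+q}
=\frac{1+h}{1+q}\,\varepsilon' .
\tag{5}
$$

Then $M+\Delta=M_1-\gamma h'$ does not depend on that column.

### The identity

Taking the trace of $BR=I+zR$ gives $p+z\operatorname{tr}R=\sum_jq_j/(1+q_j)$. Subtract $n$ times (3) and multiply by $1+m_n$:

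$$
\alpha_nM=\sum_{j=1}^n\left(1-\frac{1+m_n}{1+q_j}\right).
$$

Multiply by a bounded symmetric function $\Phi$ of the columns and take expectations. All $n$ terms contribute equally. Since

$$
\frac1{1+q}=\gamma-\gamma\varepsilon+\frac{\varepsilon^2}{1+q},
\qquad n\big(1-(1+m_n)\gamma\big)=\gamma M_1,
$$

we obtain

$$
\boxed{\;
\mathbb E\big[(\alpha_nM-\gamma M_1)\Phi\big]
=n(1+m_n)\,\mathbb E\left[\left(\gamma\varepsilon-\frac{\varepsilon^2}{1+q}\right)\Phi\right].}
\tag{6}
$$

We first use this with $\Phi=1$.

**Proposition 3.** *For all $n$ and all nonreal $z$ with $|z|\le T$,*

$$
\mathbb E|M|^2+n\,\mathbb E|\Delta|^2\le C\eta^{-4}.
$$

*The constant depends only on $T$ and on upper bounds for $y_n$ and $\mathbb E|x_{11}|^4$.*

*Proof.* By conjugation, assume $\Im z>0$. Define

$$
\rho=\eta+\mathbb E\big[|\gamma|^2\Im h\big]=\eta-\Im\mathbb E\gamma .
$$

By (4) and $\Im\alpha_n\ge\eta$,

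$$
\eta\le\rho\le C/\eta,\qquad |\alpha_n-\mathbb E\gamma|\ge\rho .
\tag{7}
$$

The spectral theorem gives $\|R_1\|_{\rm HS}^2=n\Im h/\eta$. Therefore $\|R_1^2\|_{\rm HS}^2\le n\Im h/\eta^3$ and, by Cauchy–Schwarz, $|h|^2\le y_n\Im h/\eta$. Now $q-h=Q(R_1)/n$, $q'-h'=Q(R_1^2)/n$ and $1-\gamma=\gamma h$. Applying Lemma 2 conditionally on the other columns yields

$$
\mathbb E|\varepsilon|^2\le\frac{C\rho}{n\eta},\qquad
\mathbb E|\gamma(q'-h')|^2\le\frac{C\rho}{n\eta^3},\qquad
\mathbb E|1-\gamma|^2\le\frac{C\rho}{\eta}.
\tag{8}
$$

*Variance.* Efron–Stein, symmetry of the columns, (4), (5) and (8) give

$$
\operatorname{Var}M\le n\,\mathbb E|\Delta|^2\le C\rho\eta^{-3}\le C\eta^{-4}.
$$

Since $|M_1-M|\le1/\eta$ and $\rho\ge\eta$, we also have $\operatorname{Var}M_1\le C\rho\eta^{-3}$.

*Mean.* With $\Phi=1$, identity (6) rearranges to

$$
(\alpha_n-\mathbb E\gamma)\,\mathbb EM_1
=\mathbb E\big[(\gamma-1)(M_1-\mathbb EM_1)\big]
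+\alpha_n\mathbb E[M_1-M]
-n\alpha_n\mathbb E\frac{\varepsilon^2}{z(1+q)} .
$$

Each term on the right is at most $C\rho\eta^{-2}$ in modulus:

- The first is at most $C(\rho/\eta)^{1/2}(\rho/\eta^3)^{1/2}$, by Cauchy–Schwarz.
- The second is at most $C/\eta\le C\rho/\eta^2$.
- The third is at most $Cn\,\mathbb E|\varepsilon|^2/\eta$, by (4).

Divide by $|\alpha_n-\mathbb E\gamma|\ge\rho$. This gives $|\mathbb EM_1|\le C\eta^{-2}$, and hence $|\mathbb EM|\le C\eta^{-2}$. ∎

## 4. Limits at fixed $z$

Let $m=\lim m_n$, $\alpha=z(1+m)$ and $\beta=1/(1+m)$. Define $w=w(z)$ by

$$
z=1+y+\sqrt y\,(w+w^{-1}),\qquad |w|<1 .
$$

The numbers $1+\sqrt y/w$ and $1+\sqrt y\,w$ have sum $z+1-y$ and product $z$, as do $\alpha$ and $\beta$. When $\Im z>0$, we have $\Im w<0<\Im\alpha$. It follows that

$$
\alpha=1+\frac{\sqrt y}{w},\qquad \beta=1+\sqrt y\,w,\qquad
\beta m=-\sqrt y\,w,\qquad \alpha-\beta=-\frac{w}{w'} .
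\tag{9}
$$

For a second nonreal point $\zeta$, write $\omega=w(\zeta)$. Then

$$
\beta(z)\beta(\zeta)\frac{m(z)-m(\zeta)}{z-\zeta}
=\frac{\beta(\zeta)-\beta(z)}{z-\zeta}
=\frac{w\omega}{1-w\omega}.
\tag{10}
$$

At $\zeta=z$, this says $\beta^2m'=w^2/(1-w^2)$.

**Lemma 4.** *For fixed nonreal $z$ and $\zeta$, we have $q\to m$, $h\to m$ and $h'\to m'$ in probability. Moreover, in $L^1$,*

$$
n\mathbb E_1[\varepsilon(z)\varepsilon(\zeta)]\to K(z,\zeta),\qquad
n\mathbb E_1[\varepsilon(z)\varepsilon'(\zeta)]\to\partial_\zeta K(z,\zeta),
$$

*where*

$$
K(z,\zeta)=(1+\kappa_1)\frac{w\omega}{1-w\omega}+\kappa_2w\omega .
$$

*Proof.* Since $h-m_n=M_1/n$, Proposition 3 and Lemma 2 give

$$
\mathbb E|h-m_n|^2+\mathbb E|q-m_n|^2=O(1/n),
\tag{11}
$$

uniformly on compact subsets of $\mathbb C\setminus\mathbb R$. Cauchy's formula then gives $h'\to m'$.

Next consider the diagonal of $R$. Let $\underline R=(n^{-1}X^*X-z)^{-1}$. The $(1,1)$ entry of $n^{-1}X^*RX=I+z\underline R$ gives $\underline R_{11}=-1/(z(1+q))$. By (4) and (11), $\operatorname{Var}\underline R_{11}=O(1/n)$, locally uniformly in $z$. Applying this to $X^*$ at the point $z/y_n$ shows that $\operatorname{Var}R_{11}\to0$.

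By symmetry of the rows, the $R_{ii}$ have a common law, with mean $p^{-1}\mathbb E\operatorname{tr}R\to m/y$. Also $\|R-R_1\|_{\rm HS}\le2/\eta$, because $R-R_1$ has rank at most one. Therefore

$$
\frac1p\sum_i\mathbb E\big|(R_1)_{ii}-m/y\big|^2\to0 .
\tag{12}
$$

When $\kappa_1=1$, the matrix $R_1$ is symmetric. Thus (2) and the resolvent identity give

$$
n\mathbb E_1[\varepsilon(z)\varepsilon(\zeta)]
=\gamma(z)\gamma(\zeta)\left[(1+\kappa_1)\frac{h(z)-h(\zeta)}{z-\zeta}
+\frac{\kappa_2}{n}\sum_iR_1(z)_{ii}R_1(\zeta)_{ii}\right],
$$

where the quotient means $h'(z)$ if $\zeta=z$. By (9), (10) and (12), this tends to $K(z,\zeta)$ in probability. It is holomorphic in $\zeta$ and locally bounded by a deterministic constant independent of $n$. Bounded convergence and Cauchy's formula give both $L^1$ limits. ∎

## 5. The Gaussian limit

In this section, $f\in C^{2,\delta}(\mathbb R)$ is real and compactly supported.

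### Integral representation

Let $\tau\in C_c^\infty(\mathbb R)$ be real, even and equal to one near zero. Set

$$
F(u+iv)=\tau(v)\left[2f(u)-\frac{1-i}{2}f(u+v)-\frac{1+i}{2}f(u-v)\right],
\qquad \psi=\frac{(\partial_u+i\partial_v)F}{2\pi}.
$$

Then $F=f$ on $\mathbb R$. The function $\psi$ has compact support and satisfies $\psi(\bar z)=\overline{\psi(z)}$. For small $v$,

$$
2\pi\psi(u+iv)=2f'(u)-f'(u+v)-f'(u-v)=O(|v|^{1+\delta}).
$$

Together with Cauchy–Pompeiu, this gives

$$
f(\lambda)=\int\frac{\psi(z)}{\lambda-z}\,d^2z,\qquad 
\int|\psi(z)|\,\eta^{-2}\,d^2z<\infty .
\tag{13}
$$

We have $w'=-w^2/(\sqrt y(1-w^2))$, so the Poisson kernel expansion reads

$$
\frac1{\lambda(\theta)-z}=\frac{w'}{w}\Big(1+2\sum_{\ell\ge1}w^\ell\cos\ell\theta\Big).
$$

Also $\eta\le\sqrt y(1-|w|^2)/|w|$, by the definition of $w$. Consequently

$$
\int\psi\,w^{\ell-1}w'\,d^2z=\hat f_\ell,\qquad
\sum_{\ell\ge1}|w^{\ell-1}w'|\le\frac{2|w|^2}{\sqrt y(1-|w|^2)^2}\le\frac{2\sqrt y}{\eta^2}.
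\tag{14}
$$

### Removing one column

Fix $t\in\mathbb R$ and define

$$
S=G_n(f)=\int\psi M\,d^2z,\qquad D=\int\psi\Delta\,d^2z,
$$

$$
\Phi=e^{itS},\qquad \Phi_1=e^{it(S+D)},\qquad \varphi_n(t)=\mathbb E\Phi .
$$

Both $S$ and $D$ are real, and $\Phi_1$ does not depend on the first column. By Proposition 3 and (13), $\mathbb E|S|\le C$ and $\mathbb E|D|\le Cn^{-1/2}$.

We need the following rule. If the random variables $V_n$ are uniformly bounded and $V_n-\Phi\to0$ in probability, then for fixed $z,\zeta$,

$$
\begin{aligned}
n\mathbb E[\varepsilon(z)^2V_n]&=K(z,z)\,\varphi_n(t)+o(1),\\
n\mathbb E[\varepsilon(z)\varepsilon'(\zeta)V_n]&=\partial_\zeta K(z,\zeta)\,\varphi_n(t)+o(1).
\end{aligned}
\tag{15}
$$

Indeed, $\varepsilon=Q(\gamma R_1)/n$ and $\varepsilon'=Q((\gamma R_1)')/n$. These two matrices have bounded norm and are independent of $x_1$. By Lemma 2, $n|\varepsilon(z)|^2$ and $n|\varepsilon'(\zeta)|^2$ are uniformly integrable. We may therefore replace $V_n$ by $\Phi_1$, with error $o(1)$. Now apply $\mathbb E_1$, Lemma 4 and $\mathbb E\Phi_1=\varphi_n(t)+o(1)$.

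### The identity with $\Phi=e^{itS}$

Fix $z$. We evaluate the three parts of (6).

*The left side.* We have $\alpha_nM-\gamma M_1=(\alpha_n-\gamma)M-\gamma^2h'-\gamma\Delta$. Here $M$ is bounded in $L^2$, $\Delta\to0$ in $L^2$, and $\gamma,h'$ converge boundedly in probability. By (9) and (10), the left side equals

$$
-\frac{w}{w'}\,\mathbb E[M\Phi]-\frac{w^2}{1-w^2}\,\varphi_n(t)+o(1).
\tag{16}
$$

*The quadratic term.* Rule (15), with $V_n=\Phi(1+m_n)/(1+q)$, gives

$$
-n(1+m_n)\,\mathbb E\frac{\varepsilon^2\Phi}{1+q}=-K(z,z)\,\varphi_n(t)+o(1).
\tag{17}
$$

*The linear term.* We have $\mathbb E[\gamma\varepsilon\Phi_1]=0$ and

$$
\Phi-\Phi_1=-itD\Psi,\qquad \Psi=\int_0^1e^{it(S+sD)}\,ds .
$$

Here $|\Psi|\le1$ and $\Psi-\Phi\to0$ in probability. By the last form of $\Delta$ in (5),

$$
n(1+m_n)\mathbb E[\gamma\varepsilon\Phi]
=-it\int\psi(\zeta)\;n\mathbb E\left[\varepsilon(z)\varepsilon'(\zeta)\,
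\frac{1+h(\zeta)}{1+q(\zeta)}\,\frac{1+m_n(z)}{1+h(z)}\,\Psi\right]d^2\zeta .
$$

Rule (15) applies for each $\zeta$. By Proposition 3, the factor multiplying $\psi(\zeta)$ has modulus at most

$$
C_z\,n\|\varepsilon(z)\|_{L^2}\|\Delta(\zeta)\|_{L^2}\le C_z|\Im\zeta|^{-2}.
$$

Write $K=\sum_{\ell\ge1}c_\ell w^\ell\omega^\ell$, where $c_\ell=1+\kappa_1+\kappa_2\mathbf 1_{\{\ell=1\}}$. By (14), $|\partial_\zeta K|\le C_z|\Im\zeta|^{-2}$ as well. Dominated convergence and (14) give

$$
n(1+m_n)\mathbb E[\gamma\varepsilon\Phi]
=-it\,\varphi_n(t)\sum_{\ell\ge1}\ell c_\ell\hat f_\ell w^\ell+o(1).
\tag{18}
$$

Substituting (16)–(18) into (6), we find

$$
\mathbb E[M\Phi]=\varphi_n(t)\,\frac{w'}{w}
\left[\kappa_1\sum_{\ell\ge1}w^{2\ell}+\kappa_2w^2+it\sum_{\ell\ge1}\ell c_\ell\hat f_\ell w^\ell\right]+o(1).
\tag{19}
$$

The sequence $\ell\hat f_\ell$ is bounded, by integration by parts. Proposition 3 and (14) therefore bound the left side and the main term of (19) by $C\eta^{-2}$ on the support of $\psi$. Multiply by $i\psi(z)$ and integrate. Dominated convergence and (14) yield

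$$
\varphi_n'(t)=i\,\mathbb E[S\Phi]=\big(i\mu(f)-t\,c(f,f)\big)\varphi_n(t)+o(1).
$$

The error is uniformly bounded on bounded $t$-intervals, since $|\varphi_n'|\le\mathbb E|S|\le C$. Multiply by $e^{-it\mu(f)+t^2c(f,f)/2}$ and integrate from zero. As $\varphi_n(0)=1$, we conclude that

$$
\varphi_n(t)\longrightarrow\exp\Big(it\mu(f)-\tfrac12t^2c(f,f)\Big).
\tag{20}
$$

## 6. End of the proof of Theorem 1

It remains to remove the assumption of compact support. Let $N=\min(p,n)$, and let $\lambda_1,\dots,\lambda_N$ be the $N$ largest eigenvalues of $B$. The other $p-N$ eigenvalues are zero and exactly cancel the atom of $pF_{y_n}$. Thus, as a signed measure,

$$
G_n=\sum_{i\le N}\delta_{\lambda_i}-\nu_n,
$$

where $\nu_n$ has mass $N$ and support $[(1-\sqrt{y_n})^2,(1+\sqrt{y_n})^2]$.

Choose $\chi\in C_c^\infty(\mathcal U)$ with $0\le\chi\le1$ and $\chi=1$ near $[a,b]$. For large $n$,

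$$
G_n(\chi)=-\sum_{i\le N}\big(1-\chi(\lambda_i)\big).
$$

Since $\hat\chi_\ell=0$ for all $\ell\ge1$, (20) shows that $G_n(\chi)\to0$ in probability. A single $\lambda_i$ outside $\operatorname{supp}\chi$ would force $G_n(\chi)\le-1$. Hence $G_n$ is supported in $\operatorname{supp}\chi$ with probability tending to one. This recovers, in probability, the eigenvalue confinement of Bai and Yin [3].

Choose a real $\chi_1\in C_c^\infty(\mathcal U)$ equal to one on $\operatorname{supp}\chi$. For real $f\in C^{2,\delta}(\mathcal U)$, we have $G_n(f)=G_n(\chi_1f)$ with probability tending to one. The functions $f$ and $\chi_1f$ agree on $[a,b]$, so (20) holds for $f$.

Finally, $G_n$ and $\mu$ are linear and $c$ is bilinear. The Cramér–Wold device, applied to real and imaginary parts, gives joint convergence for any finite family of complex test functions. ∎

## 7. The formulas of Bai, Wang and Zhou

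As in [2], put $\underline s(z)=m(z)-(1-y)/z$ and $k=\underline s/(1+\underline s)$. On $(a,b)$, take boundary values from the upper half-plane. We show that (1) is equivalent to

$$
\mu(f)=\frac{\kappa_1}{2\pi}\int_a^bf'(x)\arg\big(1-yk^2(x)\big)\,dx
+\frac{\kappa_2}{\pi}\int_a^bf(x)\,\Im\frac{yk^3(x)}{1-yk^2(x)}\,dx
\tag{21}
$$

and

$$
\begin{aligned}
c(f,g)={}&\frac{\kappa_1+1}{2\pi^2}\int_a^b\!\!\int_a^bf'(x_1)g'(x_2)
\ln\left|\frac{\overline{\underline s(x_1)}-\underline s(x_2)}{\underline s(x_1)-\underline s(x_2)}\right|dx_1\,dx_2\\
&-\frac{\kappa_2y}{2\pi^2}\int_a^b\!\!\int_a^bf'(x_1)g'(x_2)\,
\Re\big[k(x_1)k(x_2)-\overline{k(x_1)}k(x_2)\big]\,dx_1\,dx_2 .
\end{aligned}
\tag{22}
$$

By (3) and (9), $\underline s=-1/\alpha$ and $k=-w/\sqrt y$. At $x=\lambda(\theta)$ with $0<\theta<\pi$, the boundary value of $w$ is $e^{-i\theta}$. Hence

$$
\arg(1-yk^2)=\frac\pi2-\theta=\sum_{\ell\ge1}\frac{\sin2\ell\theta}{\ell},
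\qquad
\Im\frac{yk^3}{1-yk^2}=\frac{\cos2\theta}{2\sqrt y\sin\theta}.
$$

Since $\underline s=k/(1-k)$, the logarithm in (22) equals

$$
\ln\left|\frac{1-e^{i(\theta_1+\theta_2)}}{1-e^{i(\theta_1-\theta_2)}}\right|
=2\sum_{\ell\ge1}\frac{\sin\ell\theta_1\sin\ell\theta_2}{\ell}.
$$

The real part in (22) equals $-2y^{-1}\sin\theta_1\sin\theta_2$. Both series converge in $L^2$ of the angles, so they may be integrated term by term. Using

$$
|dx|=2\sqrt y\sin\theta\,d\theta,\qquad 
\int_a^bf'(x)\sin\ell\theta\,dx=\pi\ell\hat f_\ell
$$

turns (21) and (22) into (1).

**The sign correction.** Formula (22) is exactly the covariance in [2]. Formula (21) is their mean, except that they print a minus sign before the second term.

The plus sign is necessary. Take entries uniform on $\{-1,1\}$, so that $\kappa_1=1$ and $\kappa_2=-2$, and let $f(\lambda)=\lambda^2$. Then

$$
G_n(f)=2\sum_{i<j}B_{ij}^2-\frac{p^2}{n}.
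$$

The variables $B_{ij}^2$, $i<j$, are pairwise independent, with mean $1/n$ and variance $O(n^{-2})$. Thus $G_n(f)$ has mean $-y_n$ and bounded variance, so its limit has mean $-y$.

Here $\hat f_2=y$ and $\hat f_\ell=0$ for $\ell>2$. Formula (21) gives $(\kappa_1+\kappa_2)y=-y$, whereas the printed sign gives $3y$. The sign is lost in the evaluation of $\bar J_{n1}$ in Section 5 of [2]. The corrected sign agrees with the bias formula of [12].

## References

1. Z. D. Bai and J. W. Silverstein, CLT for linear spectral statistics of large-dimensional sample covariance matrices, *Ann. Probab.* 32 (2004), 553–605.
2. Z. D. Bai, X. Wang and W. Zhou, Functional CLT for sample covariance matrices, *Bernoulli* 16 (2010), 1086–1113.
3. Z. D. Bai and Y. Q. Yin, Limit of the smallest eigenvalue of a large dimensional sample covariance matrix, *Ann. Probab.* 21 (1993), 1275–1294.
4. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
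5. C. Cacciapuoti, A. Maltsev and B. Schlein, Bounds for the Stieltjes transform and the density of states of Wigner matrices, *Probab. Theory Related Fields* 163 (2015), 1–59.
6. S. Dallaporta and M. Février, Fluctuations of linear spectral statistics of deformed Wigner matrices, arXiv:1903.11324.
7. U. Haagerup and S. Thorbjørnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group, *Ann. of Math.* 162 (2005), 711–775.
8. T. Kusalik, J. A. Mingo and R. Speicher, Orthogonal polynomials and fluctuations of random matrices, arXiv:math/0503169.
9. B. Landon and P. Sosoe, Applications of mesoscopic CLTs in random matrix theory, arXiv:1811.05915.
10. Y. Li, K. Schnelli and Y. Xu, Central limit theorem for mesoscopic eigenvalue statistics of deformed Wigner matrices and sample covariance matrices, arXiv:1909.12821.
11. A. Lytova and L. Pastur, Central limit theorem for linear eigenvalue statistics of random matrices with independent entries, *Ann. Probab.* 37 (2009), 1778–1840.
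12. J. Najim and J. Yao, Gaussian fluctuations for linear spectral statistics of large random covariance matrices, *Ann. Appl. Probab.* 26 (2016), 1837–1887.
13. G. M. Pan and W. Zhou, Central limit theorem for signal-to-interference ratio of reduced rank linear receiver, *Ann. Appl. Probab.* 18 (2008), 1232–1270.
14. M. Shcherbina, Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices, arXiv:1101.3249.
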